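\documentclass[aip,jcp,amsmath,amssymb,preprint]{revtex4-1}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\xw}{\xi_\text{w}}
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Superposition of amorphous walls in liquids: A proof in any
dimension and a sharp condition of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the excess overlap at the center of a slit of width $2d$
with amorphous walls is the sum of the two single-wall overlaps, up to
an error $e^{-4d/\xi+o(d)}$, where $\xi$ is the bulk correlation
length. This holds for every strongly mixing system with finite-range
interactions, in any dimension, and superposition extends to polyhedral
cavities. Krakoviack's superposition law follows whenever the wall
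overlap decays on a length larger than $\xi/4$. Both the error exponent
and this threshold are optimal. We verify the condition for generic
observables, for the density in dilute fluids such as hard spheres, and
for the Ising model in any dimension and field above its critical
temperature. The proofs are given as Supplementary Material.
\end{abstract}

\maketitle

In a Comment on simulations by Gradenigo et al.,\cite{Gra13}
Krakoviack\cite{Kra16} has proposed that two walls frozen out of an
equilibrium configuration act additively on the liquid between them. If
$q(d)$ is the overlap at a distance $d$ from one wall, $q_c(d)$ the
overlap in the middle of a slit of width $2d$, and $q_0$ their value
for independent configurations, the proposal reads
\begin{equation}\label{eq:law}
 q_c(d)-q_0\simeq 2[q(d)-q_0].
\end{equation}
It was motivated by an asymptotic formula of liquid-state
theory,\cite{Kra14} compared with the simulation data, and derived for
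the zero-field Ising chain. It contrasts with the random first-order
transition (RFOT) picture, in which the two geometries have different
characteristic lengths.\cite{BouBir04,BirCam17}

However, the Response\cite{Gra16} objected that Eq.~\eqref{eq:law} is a
plausible mechanism with no theory of liquids behind it, especially for
narrow slits, and that a chain of spins cannot settle a question about
three-dimensional fluids. We know of no later derivation. The closest
general result is the argument, based on the Ornstein--Zernike
equation, that density profiles at smooth walls decay like bulk pair
correlations.\cite{Eva93} The rigorous work of Montanari and
Semerjian\cite{MonSem06} relates point-to-set lengths to relaxation
times and does not compare geometries.

Here we prove Eq.~\eqref{eq:law}, determine its accuracy, and show
where it stops being true. We consider an equilibrium state $P$ of
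particles in $\mathbb R^D$, or of spins on $\mathbb Z^D$, with
interactions of finite range $R$. The configuration in a region $A$ is
$X_A$. The bulk average is $\av{\cdots}$, the thermal average at frozen
$X_A$ is $\av{\cdots}_A$, and an overbar denotes the average over the
frozen configuration. For a square-integrable observable $f$ that
depends on a bounded neighborhood of the origin, we set
\begin{equation}
 m_A=\av f_A-\av f,\qquad Q[A]=\overline{m_A^2}.
\end{equation}
If $f$ is the occupation number of a small cell, $Q$ is $q-q_0$ up to a
constant normalization.\cite{Cav10,Kra14} We write $Q(d)$ for a
half-space at distance $d$ and $Q_c(d)$ for the slit. If no symmetry
exchanges the two walls, $2Q(d)$ stands for the sum of their separate
overlaps.

The relevant length is a property of the unconstrained system. Let
$\alpha(t;W,W')$ be the supremum of $|\Cov(F,G)|$ over observables
$|F|,|G|\le1$ that depend on regions of diameters at most $W$ and $W'$
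lying at least $t$ apart. With $\alpha(t;W)=\alpha(t;W,W)$, the longest
bulk correlation length of local observables is given by
\begin{equation}\label{eq:xi}
 \kappa=\frac1\xi=\inf_{W<\infty}\ \liminf_{t\to\infty}
 \frac{-\ln\alpha(t;W)}{t}.
\end{equation}
We exclude the degenerate case $\xi=0$, which includes the ideal gas.

Our hypothesis is strong mixing in the sense of Dobrushin and
Shlosman.\cite{DobShl87} It asks for constants $K,\gamma,r_0>0$ such
that
\begin{equation}\label{eq:mix}
 \left|\ln\frac{dP(X_V|X_{A'})}{dP(X_V|X_A)}\right|
 \le K\,W^D e^{-\gamma r}
\end{equation}
whenever $V$ has diameter at most $W$, with $W\ge1$, $A\subset A'$, and
$r=\dist(V,A'\setminus A)\ge r_0$. The constant $K$ may be arbitrarily
large, and $\gamma$ may be much smaller than $\kappa$. The condition
holds for all repulsive finite-range pair potentials $\phi$ at
activities $z<e/\int(1-e^{-\phi})$,\cite{MicPer22} with energies in
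units of $k_BT$. It also holds for dilute hard-core fluids with
attractions, and for the Ising ferromagnet at all
$T>T_c$.\cite{DinSonSun23}

\begin{theorem}\label{th:sup}
Assume Eq.~\eqref{eq:mix}. Then, as $d\to\infty$,
\begin{equation}\label{eq:slit}
 |Q_c(d)-2Q(d)|\le e^{-4d/\xi+o(d)}.
\end{equation}
More generally, let $e_1,\dots,e_n$ be distinct unit vectors with
smallest mutual angle $\theta$, and let each wall $H_i$ be any subset
of $\{x\cdot e_i\ge d\}$. Then
\begin{equation}\label{eq:poly}
 \Big|Q\Big[\bigcup_iH_i\Big]-\sum_iQ[H_i]\Big|
 \le e^{-(2\kappa+\eta)d+o(d)},
\end{equation}
where
\begin{equation}\label{eq:eta}
 \eta=\sup_{\lambda>1}\min\{\gamma(\lambda-1),\,2\kappa\sigma(\lambda)\}>0,
 \qquad
 \sigma(\lambda)=\sin\frac\theta2-\sqrt{\lambda^2-1}\,\cos\frac\theta2 .
\end{equation}
The profiles also add up for almost every realization of the walls:
$|m_{\cup H_i}-\sum_im_{H_i}|\le e^{-(\kappa+\eta/2)d+o(d)}$.
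\end{theorem}

These errors have to be compared with the wall overlap itself. Define
its decay length by $1/\xw=\limsup_{d\to\infty}[-\ln Q(d)]/d$.
Equation~\eqref{eq:slit} shows that
\begin{equation}\label{eq:crit}
 \xw>\xi/4\quad\Longrightarrow\quad
 \frac{Q_c(d)}{2Q(d)}\to1\ \text{exponentially fast}.
\end{equation}
For a polyhedral cavity, the corresponding condition is
$1/\xw<2\kappa+\eta$. The next result shows that $\xw$ is normally
equal to $\xi/2$, so that both conditions are met.

\begin{theorem}\label{th:wall}
Assume Eq.~\eqref{eq:mix}. Then $Q[A]\le e^{-2d/\xi+o(d)}$, uniformly
over all regions $A$ at distance at least $d$ from the origin. In
particular, $\xw\le\xi/2$. Moreover:

(a) In a homogeneous isotropic fluid, $\xw=\xi/2$ for generic $f$.
Precisely, for a given wall orientation there is a random observable
$\Gamma$, with $|\Gamma|\le2$ and fixed bounded support, such that for
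every $f$ and every $s\ne0$ the observable $f+s\Gamma$ almost surely
has $\xw=\xi/2$.

(b) Let $\phi$ be a radial pair potential that vanishes beyond $R$ and
is strictly of one sign on some interval $(R-\delta_0,R)$. Suppose that
$\phi\ge0$, or that $\phi$ has a hard core and is bounded below. Let
$f$ be the occupation number of a cubic cell. Then Eq.~\eqref{eq:mix}
holds at low density $\rho$, with $\gamma\xi\to1$ and $\xw/\xi\to1/2$
as $\rho\to0$.

(c) For the nearest-neighbor Ising ferromagnet in any dimension and any
uniform field, at any finite $T>T_c$, the spin overlap has $\xw=\xi/2$.
\end{theorem}

Thus Eq.~\eqref{eq:law} holds with no unproved hypothesis for
three-dimensional hard spheres, truncated soft spheres and square-well
fluids at any fixed density below some positive threshold. In the same
way, the excess overlap at the center of a cubic cavity in these dilute
fluids is asymptotically $6Q(d)$. Case (c) carries the calculation of
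Ref.~\onlinecite{Kra16} from the zero-field chain to all dimensions and
fields above $T_c$. In cases (a) and (c) the relative error in
Eq.~\eqref{eq:law} is at most $e^{-2d/\xi+o(d)}$. Since $Q[A]$
increases with $A$, it also follows in case (a) that the wall, the slit
and the spherical cavity share the same asymptotic decay length,
$\xi/2$.

Neither Eq.~\eqref{eq:slit} nor Eq.~\eqref{eq:crit} can be improved in
general. The Ising chain saturates the former. For the product of the
spins of two independent chains, one has $\xw=\xi/4$ and $Q_c/Q\to4$.
Absence of glassiness alone therefore does not imply
Eq.~\eqref{eq:law}.

Something can also be said about narrow slits, with no mixing
assumption. For two symmetric walls, let
$Q_\times=\overline{m_{H_1}m_{H_2}}$, and let
$\omega=m_{H_1\cup H_2}-m_{H_1}-m_{H_2}$ be the nonadditive part of the
profile. At every width,
\begin{equation}\label{eq:narrow}
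 Q_c=2Q-2Q_\times+\overline{\omega^2},\qquad
 Q_c\,(Q+Q_\times)\ge 2Q^2 .
\end{equation}
The nonadditive term can only raise the overlap. A flattening of $Q_c$
below $2Q$ requires that the profiles induced by the two walls
separately be positively correlated.

Therefore, the tail of the slit overlap contains no information beyond
the single-wall one in any strongly mixing liquid with $\xw>\xi/4$,
whether or not it is glassy. Conversely, if $Q_c/Q$ fails to approach
$2$, then either strong mixing fails or the bulk has a correlation
length of at least $4\xw$.

Finally, two limitations should be stated. For dense and supercooled
liquids, Eq.~\eqref{eq:mix} remains an assumption. Also, the theorems
do not locate the distance at which the asymptotic regime sets in. They
are compatible with an RFOT crossover at shorter distances, and they do
not address the bimodal overlap distributions found in small
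cavities.\cite{Ber16}

\clearpage

\noindent\textbf{\sffamily\large Supplementary Material}
\medskip
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We first check the mixing condition in the examples. We then upgrade
the rate $\gamma$ to the exact bulk rate $\kappa$, which is the main
step, and apply the result to one wall and to several walls.

\paragraph*{Preliminary.}
All regions are Borel sets, and bounds on random quantities hold almost
surely. The letter $C$ denotes constants that may change from line to
line. An observable \emph{lives on} $V$ if it is a function of $X_V$.
We write $V^t=\{x:\dist(x,V)<t\}$ and set $\alpha(0;W,W')=1$.

The finite range is used through the Markov property. If $V$ is bounded
and $F$ lives on $V$, then $\av F_{(V^t)^c}$ lives on the shell
$V^{t+R}\setminus V^t$. It can replace $F$ in any covariance with an
observable living outside $V^t$. Moreover, bounded regions more than
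$R$ apart are independent once the complement of their union is frozen.

\emph{Mixing in pair fluids.} Let $\phi$ be repulsive, or have a hard
core and be bounded below. The energy of a particle inserted into an
allowed configuration then obeys $U(x|X)\ge-B$ for some $B\ge0$, with
$B=0$ if $\phi\ge0$. Consider activity profiles $\zeta(x)\le ze^{2B}$
of bounded support, and the following property.
\begin{quote}
(T) If two profiles agree within a distance $r$ of $x$, the laws they
induce in the ball of radius $R$ around $x$ differ by at most
$Ce^{-\gamma r}$ in total variation.
\end{quote}
For $\phi\ge0$ and $z<e/\int(1-e^{-\phi})$, (T) holds for some
$\gamma>0$ by the strong mixing theorem of Michelen and
Perkins.\cite{MicPer22}

At low activity, a standard coupling of birth-and-death
processes\cite{FerFerGar02} gives an explicit rate. For each profile,
particles are born at rate $\zeta(x)e^{-U(x|X)}\le\bar z=ze^{3B}$ and
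die at rate one. Start both processes empty, with the same birth
proposals, acceptance variables and lifetimes. Let $u(x)\le\bar z$ be
the supremum over time of the density of particles present in only one
process. Where the profiles agree, such a particle can be born only
within $R$ of another one, so that
$u(x)\le\bar z\int_{|y-x|\le R}u(y)\,dy$. Iterate this inequality and
let both processes equilibrate. If $v$ is the volume of a ball of
radius $R$ and $\bar zv<1$, we obtain (T) with
\begin{equation}\label{eq:gamma}
 \gamma=-R^{-1}\ln(\bar zv).
\end{equation}

To pass from (T) to Eq.~\eqref{eq:mix}, freeze $A'$ and the exterior of
a large ball. This produces a profile $\zeta\le ze^B$. The probability
density of an allowed configuration $Y$ in $V\setminus A$ is
\[
 e^{-U(Y)}\prod_{y\in Y}\zeta(y)\;\frac{\Xi[\zeta_Y]}{\Xi[\zeta]},
 \qquad \zeta_Y(x)=\zeta(x)\,1_{x\notin V}\,e^{-U(x|Y)},
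\]
where $\Xi$ is the grand partition function. Furthermore,
\[
 \ln\frac{\Xi[\zeta_Y]}{\Xi[\zeta]}
 =\int_0^1ds\int dx\,[\zeta_Y(x)-\zeta(x)]\,
 \av{e^{-U(x|X)}}^{(s)},
\]
where the average is taken with the profile $(1-s)\zeta+s\zeta_Y$. Only
points $x$ within $R$ of $V$ contribute. By (T), changing the frozen
particles outside $A$ changes the logarithm of the density by at most
$CW^De^{-\gamma r}$, uniformly in $Y$, for $r\ge 4R$. Both laws in
Eq.~\eqref{eq:mix} are mixtures of these densities, which proves it.

\emph{Mixing in the Ising model.} Ding, Song and Sun\cite{DinSonSun23}
proved that, for $T>T_c$, the influence of the boundary of a box of
radius $r$ on its central spin is at most $Ce^{-\gamma r}$, uniformly
over site-dependent fields with values in $[-\infty,\infty]$. For $D=1$
this is elementary. Frozen spins are infinite fields. Reveal the spins
of $V\setminus A$ one at a time. Each conditional probability is
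bounded away from zero, and it changes by at most $Ce^{-\gamma r}$ when
$A$ is enlarged to $A'$. Summing the logarithms gives
Eq.~\eqref{eq:mix}.

\paragraph*{Bulk behavior.}
In this part, distances may be measured in any norm. Let $\psi(t;W)$ be
the smallest number such that, for all $V$ of diameter at most $W$, the
joint law of $X_V$ and $X_{(V^t)^c}$ has a density $J$ with respect to
the product of its marginals, with $|J-1|\le\psi(t;W)$. The first lemma
turns covariances into such densities, in the spirit of
Ref.~\onlinecite{Ale98}.

\begin{lemma}\label{l:ratio}
Let $W\ge2$ and $\ell=C_1\ln(W+t)$, with $C_1$ a large enough constant.
If $t>2\ell+2R$, then
$\psi(t;W)\le e^2\,\alpha(t-2\ell-2R;W+4t)$.
\end{lemma}

\emph{Proof.} Let $F$ and $G$ be indicators of events in $V$ and
outside $V^t$, and let $S=V^{t+R}\setminus V^t$. By the Markov
property, $\Cov(F,G)=\Cov(F,G')$ with $G'=\av G_S$. The covariance is
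unchanged if we replace $F$ by $\av F_{(V^\ell)^c}$, and then $G'$ by
$\av{G'}_{(S^\ell)^c}$. The new observables live on sets of diameter at
most $W+4t$ that are at least $t-2\ell-2R$ apart. By
Eq.~\eqref{eq:mix} with $A=\emptyset$ and the choice of $\ell$, they
are bounded by $e\av F$ and $e\av G$. Hence
\[
 |\Cov(F,G)|\le e^2\,\alpha(t-2\ell-2R;W+4t)\,\av F\av G .
\]
This comparison of the joint and product laws extends from rectangles
to all events by the monotone class theorem.\eop

Call a rate $k>0$ \emph{admissible} if there are $C$ and $p_0$ such
that $\alpha(t;W)\le CW^{p_0}e^{-kt}$ for all $t\ge0$ and $W\ge1$. By
Eq.~\eqref{eq:mix}, $\gamma$ is admissible, so $\gamma\le\kappa$. For
admissible $k$, Lemma~\ref{l:ratio} provides an exponent $p_1$ such that
\begin{equation}\label{eq:psi}
 \psi(t;W)\le(W+t)^{p_1}e^{-kt}
\end{equation}
whenever $W\ge2$ and the right-hand side is at most one. Indeed, for
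large $p_1$ this last condition implies $t>2\ell+2R$.

The next lemma shows that the slowest correlations are carried by
observables of bounded size. It separates single from multiple
contributions, as is done in rigorous Ornstein--Zernike
theory,\cite{CamIofVel03} but needs only Eq.~\eqref{eq:mix}.

\begin{lemma}\label{l:reduce}
Let $k$ be admissible and $0<k'<2k$. There are $W_0\ge2$ and $p$ such
that, for all $t\ge0$, $W\ge1$ and $W'\le\infty$,
\begin{equation}\label{eq:reduce}
 \alpha(t;W,W')\le W^p\sup_{0\le s\le t}e^{-k'(t-s)}\alpha(s;W_0,W').
\end{equation}
\end{lemma}

\emph{Proof.} Set
\[
 p_2=2(D+p_1)+1,\qquad b=\frac{p_2+1}{2k-k'},\qquad p=2(p_2+1+k'b).
\]
Let $|F|\le1$ live on a set $V$ of diameter at most $W$, with $W$
large. Put $L=b\ln W$ and $\epsilon=(2W)^{p_1}e^{-kL}$. A unit grid
cuts the shell $S=V^{L+R}\setminus V^L$ into pieces $S_1,\dots,S_N$,
with $N\le CW^D$. Since $kb>D+p_1+1$, we have $N\epsilon=O(1/W)$.

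Let $J_i$ be the density of the joint law of $X_V$ and
$X_{S_1\cup\dots\cup S_i}$ with respect to the product of these two
marginals, with $J_0=1$. Equation~\eqref{eq:psi} gives
$|J_i-1|\le\epsilon$. Writing $S_{<i}=S_1\cup\dots\cup S_{i-1}$, we get
\[
 j_i=\frac{J_i}{J_{i-1}}
 =\frac{dP(X_{S_i}|X_{V\cup S_{<i}})}{dP(X_{S_i}|X_{S_{<i}})},
 \qquad |j_i-1|\le3\epsilon .
\]
Let $B_i$ be a ball of diameter $\sqrt W$ centered in $S_i$. Define
$j_i'$ by the same ratio of conditional laws, with both conditioning
regions intersected with $B_i$. Two applications of Eq.~\eqref{eq:mix}
to $S_i$ give $|j_i-j_i'|\le Ce^{-\gamma\sqrt W/2}$. This is at most
$\epsilon^2$ for large $W$, because $\epsilon$ is proportional to a
fixed power of $W$. Consequently,
\[
 J_N-1=\prod_ij_i-1=\sum_i(j_i'-1)+O(N^2\epsilon^2).
\]
Multiply by $F$ and integrate over $X_V$ with its bulk law. The result
is
\[
 \av F_{(V^L)^c}-\av F=\sum_{i=1}^N\Phi_i+\Phi_* .
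\]
Here $|\Phi_i|\le4\epsilon$ and $\Phi_i$ lives on $S\cap B_i$. The
remainder obeys $|\Phi_*|\le CN^2\epsilon^2$ and lives on $S$, whose
diameter is at most $2W$. For $t'=t-L-R>0$ and $W\ge W_0$, with $W_0$
large, it follows that
\begin{equation}\label{eq:rec}
 \alpha(t;W,W')\le W^{p_2}\left[e^{-kL}\alpha(t';\sqrt W,W')
 +e^{-2kL}\alpha(t';2W,W')\right].
\end{equation}

Increase $W_0$ so that $W_0\ge2e^{k'R}(1+2^p)$. For a given $t_1$, let
$M<\infty$ be the supremum of $e^{k't}W^{-p}\alpha(t;W,W')$ over
$0\le t\le t_1$ and $W\ge1$. We bound this expression in three cases.
\begin{itemize}
\item If $W\ge W_0$ and $t>L+R$, Eq.~\eqref{eq:rec} bounds it by
\[
 e^{k'R}\left[W^{p_2+k'b-p/2}+2^pW^{p_2-(2k-k')b}\right]M
 =\frac{e^{k'R}(1+2^p)}{W}M\le\frac M2 .
\]
\item If $W\ge W_0$ and $t\le L+R$, it is at most
$e^{k'R}W^{k'b-p}\le1$.
\item If $W<W_0$, it is at most
$M_0=\sup_{0\le s\le t_1}e^{k's}\alpha(s;W_0,W')$.
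\end{itemize}
Since $M_0\ge1$, we conclude that $M\le M_0$. This gives
Eq.~\eqref{eq:reduce} at $t=t_1$.\eop

\begin{lemma}\label{l:rate}
Every $k\in(0,\kappa)$ is admissible. If $\kappa<\infty$, there is a
$W_0$ such that $\alpha(t;W_0)=e^{-\kappa t+o(t)}$.
\end{lemma}

\emph{Proof.} Applying Lemma~\ref{l:reduce} to each of the two
observables in turn gives
\begin{equation}\label{eq:twice}
 \alpha(t;W)\le W^{2p}\sup_{0\le s\le t}e^{-k'(t-s)}\alpha(s;W_0).
\end{equation}
If also $k'<\kappa$, then $\alpha(s;W_0)\le Ce^{-k's}$ by
Eq.~\eqref{eq:xi}, so $k'$ is admissible. Admissibility thus passes
from $k$ to every $k'<\min(2k,\kappa)$. Starting from $\gamma$, any
rate below $\kappa$ is reached in finitely many steps.

For the second claim, the upper bound is part of Eq.~\eqref{eq:xi}. The
lower bound comes from a finite-size argument of Simon's
type.\cite{Sim80} Take $W_0$ and $p$ from Lemma~\ref{l:reduce} with
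$k=4\kappa/5$ and $k'=3\kappa/2$. Put
$\alpha_\infty(s)=\alpha(s;W_0,\infty)$ and $W_t=W_0+2t+2R$. Replacing
$F$ by $\av F_{(V^t)^c}-\av F$ and using Eq.~\eqref{eq:reduce} yields
\[
 \alpha_\infty(t+R+s)\le\psi(t;W_0)\,W_t^p
 \sup_{0\le s'\le s}e^{-k'(s-s')}\alpha_\infty(s').
\]
Suppose that $\psi(t;W_0)W_t^p<e^{-\kappa(t+R)}$ for some $t>0$. The
same inequality then holds with some $k''\in(\kappa,k')$ in place of
$\kappa$. Induction over intervals of length $t+R$ shows that
$e^{k''s}\alpha_\infty(s)$ is bounded. By Eq.~\eqref{eq:reduce},
$\alpha(s;W)=O(e^{-k''s})$ for every $W$, which contradicts
Eq.~\eqref{eq:xi}. Hence $\psi(t;W_0)\ge e^{-\kappa t-o(t)}$.

Lemma~\ref{l:ratio} and Eq.~\eqref{eq:twice} now imply
\[
 \sup_{0\le s\le t}e^{-k'(t-s)}\alpha(s;W_0)\ge e^{-\kappa t-o(t)} .
\]
For fixed $\delta\in(0,1)$, the terms with $s\le(1-\delta)t$ are at
most $e^{-\kappa t-\kappa\delta t/2+o(t)}$, so the supremum comes from
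larger $s$. Since $\alpha$ is nonincreasing in the distance,
$\alpha((1-\delta)t;W_0)\ge e^{-\kappa t-o(t)}$. Letting $\delta\to0$
ends the proof.\eop

\paragraph*{Wall geometry.}
We now prove Theorem~\ref{th:wall}. The symbol $\lesssim$ denotes an
inequality up to a factor $e^{o(d)}$ that is uniform in the frozen
regions and configurations. Let $f$ live on $\{|x|<a\}$. For $u\ge a$,
set
\[
 f_u=\av f_{\{|x|\ge u\}}-\av f .
\]
This observable lives on $\{|x|<u+R\}$, and $m_A=\av{f_u}_A$ for all
$A\subset\{|x|\ge u\}$. By Lemma~\ref{l:rate}, Eq.~\eqref{eq:psi} holds
for every $k<\kappa$. Therefore, when $u$ grows linearly with $d$,
\begin{equation}\label{eq:fu}
 |f_u|\le\av{|f|}\,\psi(u-a;2a+2)\lesssim e^{-\kappa u}.
\end{equation}
Taking $u=d$ gives $|m_A|\lesssim e^{-\kappa d}$, and hence the upper
bound on $Q[A]$. The lower bounds all use the Cauchy--Schwarz
inequality
\begin{equation}\label{eq:CS}
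 \Cov(f,G)^2\le Q[A]\,\Cov(G,G)\qquad\text{for $G$ living on $A$.}
\end{equation}
Below, the wall is $\{x\cdot e_1\ge d\}$.

\emph{(a) Generic observables.} Genericity is meant in the sense of
prevalence.\cite{Hun92} For each integer $n\ge1$, choose $F_n$ and
$G_n$ that realize at least half of $\alpha(n+W_0;W_0)$. A rigid motion
brings a point of the support of $F_n$ to the origin, and a point of
the support of $G_n$ onto the positive $e_1$ axis. Then $F_n$ lives on
$\{|x|\le W_0\}$ and $G_n$ on $\{x\cdot e_1\ge n\}$.

Let $\|F\|_n$ be the square root of the wall overlap of $F$ at distance
$n$. This is a seminorm, and $\|F_n\|_n\ge e^{-\kappa n-o(n)}$ by
Lemma~\ref{l:rate} and Eq.~\eqref{eq:CS}. Define
$\Gamma=\sum_ny_nF_n/n^2$, with independent $y_n$ uniform on $[-1,1]$.
Fix all coefficients except $y_n$. By the triangle inequality, the
values of $y_n$ for which
\[
 \|f+s\Gamma\|_n<|s|\,n^{-4}\|F_n\|_n
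\]
lie in an interval of length $2/n^2$. By the Borel--Cantelli lemma,
this inequality almost surely holds for only finitely many $n$. Since
the overlap is nonincreasing in $d$, we obtain $\xw=\xi/2$.

\emph{(b) Dilute fluids.} At low activity the Mayer series for $\rho$
and $\rho^2h$ converge, the latter in $L^1$, where $h$ is the total
correlation function.\cite{Rue69} Solving the Ornstein--Zernike
equation in $L^1$ gives the direct correlation function as
$c=\sum_{n\ge0}\rho^nc_n$, with $c_0=e^{-\phi}-1$ and
$\int|c_n|\le C^{n+1}$ (see also Ref.~\onlinecite{KunTsa18}). The
coefficient $c_n$ is a sum of connected Mayer graphs with two roots,
$n$ field points and no cut point.\cite{HanMcD} By Menger's theorem,
the roots are adjacent or are joined by two paths with no common field
point. Hence $c_n$ vanishes for $|x|>(1+n/2)R$.

Set $\Lambda=R^{-1}\ln(1/\rho)$, and write
$\hat c(\nu)=\int c(x)e^{-i\nu x\cdot e_1}dx$. In the strip
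$|\mathrm{Im}\,\nu|\le5\Lambda/4$, we have
$\rho^{n+1}|\hat c_n|\le C^{n+1}\rho^{3n/8-1/4}$. Thus the inverse
structure factor
\begin{equation}\label{eq:Delta}
 \Delta(\nu)=1-\rho\hat c(\nu)=1-\rho\hat c_0(\nu)+O(\rho^{1/8})
\end{equation}
is analytic there. It is even and has no real zero. By the
Riemann--Lebesgue lemma, it tends to one uniformly in the strip as
$|\mathrm{Re}\,\nu|\to\infty$.

Fix $\delta\in(0,1/4)$. We claim that $\Delta$ has a zero with
$|\mathrm{Im}\,\nu|<(1+\delta)\Lambda$ for all small $\rho$. Otherwise,
along a sequence $\rho\to0$, the functions
$\Psi(w)=\ln|\Delta(\Lambda w)|/(\Lambda R)$ are harmonic on
$|\mathrm{Im}\,w|<1+\delta$. Since
$|\rho\hat c_0(\Lambda w)|\le C\rho^{1-|\mathrm{Im}\,w|}$, they are
eventually smaller than one, and they tend to zero for
$|\mathrm{Im}\,w|<1$. By Harnack's inequality, a subsequence converges
to a harmonic function, which must then vanish on the whole strip. On
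the other hand, the constant sign of $c_0$ near $|x|=R$ gives
$|\hat c_0(i\Lambda y)|=e^{\Lambda Ry+o(\Lambda)}$ for $y>0$. So
$\Psi(iy)\to y-1>0$ for $1<y<1+\delta$, a contradiction.

Now fix such a small $\rho$. Let $\kappa_2<(1+\delta)\Lambda$ be the
smallest positive imaginary part of a zero of $\Delta$. Let $f_x$ be
the occupation number of the cell translated by $x$, and let $g(t)$ be
the integral of $\Cov(f,f_x)$ over the plane $x\cdot e_1=t$. Its
Fourier transform is $\rho\hat\chi(\nu)^2/\Delta(\nu)$, where $\chi$ is
the indicator of the centered cell. The function $\hat\chi$ is a
product of cardinal sines, so it has only real zeros and is
$O(1/|\nu|)$ in the strip. Shifting the contour past the lowest poles
gives
\[
 g(t)=t^je^{-\kappa_2t}\,[\Pi(t)+o(1)],
\]
with an integer $j\ge0$ and a nonzero trigonometric polynomial $\Pi$.

The mean square of $\Pi$ is bounded below on all intervals of some
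fixed length. For every large $d$, there is thus a $t\in[d+a,d+C]$ with
$|g(t)|\ge e^{-\kappa_2d}/C$. By Eq.~\eqref{eq:mix}, the points with
$|x|>d^2$ contribute negligibly to $g(t)$. Some cell inside the wall
therefore has $|\Cov(f,f_x)|\ge e^{-\kappa_2d-o(d)}$, and
Eq.~\eqref{eq:CS} gives $1/\xw\le2\kappa_2$. Every admissible $k$
obeys $2k\le1/\xw$, by Eq.~\eqref{eq:psi}. Hence $\kappa$ is finite, and
\[
 \gamma\le\kappa\le\frac1{2\xw}\le(1+\delta)\Lambda .
\]
By Eq.~\eqref{eq:gamma} and $\rho/z\to1$, we have $\gamma/\Lambda\to1$.
Since $\delta$ is arbitrary, (b) follows. In addition, $\eta/\kappa$
stays bounded away from zero at fixed $\theta$. The condition
$1/\xw<2\kappa+\eta$ thus holds for any given polyhedron at low enough
density.

\emph{(c) Ising model.} We use the maximum norm, also in
Eq.~\eqref{eq:xi}, and denote the spins by $s_x$. For $x$ on an axis,
the FKG inequality bounds $\Cov(s_0,s_x)$ below by the mean covariance
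obtained after freezing all spins off the segment $[0,x]$. This is the
covariance of a chain in bounded fields, which is at least $e^{-C|x|}$.
Hence $\kappa<\infty$.

If $|F|\le1$ lives on $V$, both functions $\sum_{x\in V}s_x\pm F$ are
increasing, and likewise for $|G|\le1$ living on $V'$. The FKG
inequality then gives the standard bound\cite{Leb72}
\[
 |\Cov(F,G)|\le\sum_{x\in V,\,y\in V'}\Cov(s_x,s_y).
\]
If $\dist(V,V')\ge d$, each term is at most $Q(d)^{1/2}$, by lattice
symmetry and Eq.~\eqref{eq:CS}. So $\alpha(d;W_0)\le CQ(d)^{1/2}$, and
Lemma~\ref{l:rate} gives $\xw=\xi/2$.\eop

\paragraph*{Slit and polyhedral geometries.}
We turn to Theorem~\ref{th:sup}. Let $H=\bigcup_iH_i$ and
$\omega=m_H-\sum_im_{H_i}$. Because $m_{H_i}$ is a conditional average
of $m_H$, we have $\overline{m_Hm_{H_i}}=Q[H_i]$. Expanding
$\overline{\omega^2}$ gives the exact identity
\begin{equation}\label{eq:exact}
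 Q[H]-\sum_iQ[H_i]=\overline{\omega^2}
 -\sum_{i\ne j}\overline{m_{H_i}m_{H_j}} .
\end{equation}
Fix $\lambda>1$ with $\sigma=\sigma(\lambda)>0$. We bound the
right-hand side in three steps.

First, we truncate the walls to $A_i=H_i\cap\{|x|\le\lambda d\}$, and
put $A=\bigcup_iA_i$. We have $m_H-m_A=\av{f_d}_H-\av{f_d}_A$, and
similarly for each wall. Equation~\eqref{eq:mix} for the ball of radius
$d+R$, together with Eq.~\eqref{eq:fu}, gives
\begin{equation}\label{eq:trunc}
 |m_H-m_A|,\ |m_{H_i}-m_{A_i}|\lesssim e^{-\kappa d-\gamma(\lambda-1)d}.
\end{equation}
A point of $A_i$ has a component at least $d$ along $e_i$, and a
transverse component at most $d\sqrt{\lambda^2-1}$. Its coordinate
along $(e_i-e_j)/|e_i-e_j|$ is therefore at least $\sigma d$. For a
point of $A_j$, this coordinate is at most $-\sigma d$. Thus
$\dist(A_i,A_j)\ge2\sigma d$.

Second, we decouple the truncated walls. Let $u=(1-\sigma)d+a$ and
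$s=\sigma d-a-R$. The neighborhoods $A_i^s$ are more than $R$ apart,
and they avoid the ball on which $f_u$ lives. Let $Z$ be the
configuration outside their union, which determines $f_u$. Given $Z$,
the $X_{A_i}$ are independent by the Markov property. By
Eq.~\eqref{eq:psi}, their densities relative to their bulk laws are
$1+w_i(X_{A_i},Z)$, with $|w_i|\lesssim e^{-\kappa\sigma d}$. Denote by
$E_Z$ the integral over $Z$ with its bulk law, at fixed $X_A$. Bayes'
formula reads
\[
 m_A=\frac{E_Z\big[f_u\prod_i(1+w_i)\big]}{E_Z\big[\prod_i(1+w_i)\big]},
 \qquad m_{A_i}=E_Z[f_uw_i],\qquad E_Zw_i=E_Zf_u=0 .
\]
We also have $\av{|f_u|}\lesssim e^{-\kappa(1-\sigma)d}$. This follows
from Eq.~\eqref{eq:fu} if $\sigma<1$, and is trivial if $\sigma=1$.
Expanding the products, we find
\begin{equation}\label{eq:add}
 \Big|m_A-\sum_im_{A_i}\Big|\lesssim
 e^{-\kappa(1-\sigma)d}\,e^{-2\kappa\sigma d}=e^{-\kappa(1+\sigma)d}.
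\end{equation}

Third, $m_{A_i}$ and $m_{A_j}$ have mean zero, are
$\lesssim e^{-\kappa d}$, and live on sets of diameter $O(d)$ that are
at least $2\sigma d$ apart. Equation~\eqref{eq:psi} gives
\begin{equation}\label{eq:cross}
 \big|\overline{m_{A_i}m_{A_j}}\big|\lesssim e^{-2\kappa(1+\sigma)d}.
\end{equation}

Let $\eta_\lambda=\min\{\gamma(\lambda-1),2\kappa\sigma\}$.
Equations~\eqref{eq:trunc}--\eqref{eq:cross} yield
\[
 |\omega|\lesssim e^{-(\kappa+\eta_\lambda/2)d},\qquad
 \big|\overline{m_{H_i}m_{H_j}}\big|\lesssim e^{-(2\kappa+\eta_\lambda)d}.
\]
Inserting these bounds in Eq.~\eqref{eq:exact} and optimizing over
$\lambda$ proves Eq.~\eqref{eq:poly} and the statement on profiles. For
the slit, $\sigma=1$ for all $\lambda$, so $\eta=2\kappa$ and
Eq.~\eqref{eq:slit} follows. In that case the geometry enters only
through $\dist(A_1,A_2)\ge2d$ and $\dist(0,A_i)\ge d$. The proof thus
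applies unchanged in the maximum norm, for walls normal to a lattice
axis.\eop

\paragraph*{Discussion.}
The identity in Eq.~\eqref{eq:narrow} is Eq.~\eqref{eq:exact} for two
walls. The inequality is the Cauchy--Schwarz inequality for $m_H$ and
$m_{H_1}+m_{H_2}$. Their scalar product is $2Q$, and their squared
norms are $Q_c$ and $2Q+2Q_\times$.

Optimality follows from the solution of the zero-field chain in
Ref.~\onlinecite{Kra16}. With $\tau=e^{-1/\xi}$, it reads
$Q=\tau^{2d}$ and $Q_c=2\tau^{2d}/(1+\tau^{2d})$. Then
\[
 Q_c-2Q=-\frac{2e^{-4d/\xi}}{1+e^{-2d/\xi}},
\]
so the exponent in Eq.~\eqref{eq:slit} is attained. Since
$Q_\times=\tau^{4d}$, the chain also turns the inequality in
Eq.~\eqref{eq:narrow} into an equality at every width.

Two independent copies of the chain form a strongly mixing system with
the same $\xi$. For $f=s_0s_0'$, both the thermal and the disorder
averages factorize, and
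\[
 Q=e^{-4d/\xi},\qquad Q_c=\frac{4e^{-4d/\xi}}{(1+e^{-2d/\xi})^2}.
\]
Here $\xw=\xi/4$ and $Q_c/Q\to4$. The excess over $2$ arises because
one wall can inform on one factor of $f$ while the opposite wall
informs on the other. The strict inequality in Eq.~\eqref{eq:crit} can
therefore not be weakened.

\end{document}
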